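\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Dynamic Planar Point Location in External Memory\\ without Weighted Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Munro and Nekrich: a set of $n$ non-intersecting segments can be stored in linear space so that a vertical ray shooting query takes $O(\log_B n(\log\log_B n)^3)$ I/Os and an update takes $O(\log_B n(\log\log_B n)^2)$ amortized I/Os, where $B$ is the block size. We replace their weighted search by timestamps, which make the time intervals searched along a root-to-leaf path disjoint. For $B\ge\log^{21}n$ the new structure is also faster, with cost $O(\log_B n\log\log_B n)$ for both queries and updates. Polylogarithmic block sizes are covered, as in the original proof, by the internal-memory structure of Chan and Nekrich.
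\end{abstract}

\section{Introduction}
\label{sec:intro}
The dynamic point location problem asks for the face of a planar subdivision that contains a query point, while edges are inserted and deleted. Its core is \emph{vertical ray shooting}: maintain a set of non-intersecting segments and report the first one hit by the upward ray from a query point. We consider this problem in the external memory model~\cite{AV88}, where one I/O transfers a block of $B$ words between disk and internal memory, and only I/Os are counted.

In internal memory, a line of work including~\cite{CJ92,BJM94,ABG06} led to the near-logarithmic bounds of Chan and Nekrich~\cite{CN15}, and then to the logarithmic bounds of Nekrich~\cite{N21}. In external memory, the structures of Agarwal et al.~\cite{AABV99}, Arge and Vahrenhold~\cite{AV04}, and Arge et al.~\cite{ABR12} spend $O(\log_B^2n)$ I/Os per query. So does the structure of Iacono et al.~\cite{IKK19}, which has much faster updates. Munro and Nekrich~\cite{MN19} brought both costs close to $\log_B n$; see Table~\ref{tab:results}. We know of no other proof of their result.

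\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Reference & Query Cost & Update Cost\\ \hline
Agarwal et al.~\cite{AABV99} (monotone case) & $\log_B^2n$ & $\log_B^2n$\\
Arge and Vahrenhold~\cite{AV04} & $\log_B^2n$ & $\log_B^2n$\\
Arge et al.~\cite{ABR12} & $\log_B^2n$ & $\log_Bn$\\
Iacono et al.~\cite{IKK19} & $\log_B^2n$ & $(\log_Bn)/B^{1-\varepsilon}$\\
Munro and Nekrich~\cite{MN19} & $\log_Bn(\log\log_Bn)^3$ & $\log_Bn(\log\log_Bn)^2$\\ \hline
This paper, $B\ge\log^{21}n$ & $\log_Bn\log\log_Bn$ & $\log_Bn\log\log_Bn$\\ \hline
\end{tabular}
\caption{Linear-space structures in external memory. Update costs are amortized.}
\label{tab:results}
\end{table}

The proof in~\cite{MN19} assigns weights to segments and stores them in buffered biased search trees, augmented with priority search trees to handle deletions. It speeds up insertions with the multi-colored segment tree of~\cite{CN15}, and it needs a separate dynamic structure for horizontal segments to reach linear space.

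In this paper we prove the same theorem (Theorem~\ref{thm:main}) without any of these components. Our structure is deterministic and its query bound holds in the worst case. For $B\ge\log^{21}n$ we rely only on B-trees, external sorting, list labeling, and van Emde Boas trees. For smaller $B$ the required bounds follow by running the internal-memory structure of~\cite{CN15} unchanged. That observation is from~\cite{MN19}, and it is our only use of an earlier point location result.

\section{Overview}
\label{sec:overview}
\subsection{Overall Structure}
We assume that the segments present at any one time are disjoint and that their endpoints have distinct $x$-coordinates. The edges of a subdivision are brought to this form by a symbolic shear and a symbolic shortening. Every insertion creates a new segment with its own identifier, which is \emph{live} until it is deleted. A segment is \emph{above} a point $p$ if it meets the vertical line through $p$ at $p$ or higher, and \emph{below} $p$ if it meets that line lower. Space is measured in words, $\log x$ means $\max(1,\log_2x)$, and internal memory holds a sufficiently large constant number of blocks (otherwise we scale $B$ down).

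Until Section~\ref{sec:small} we assume that $n\ge B=\Omega(\log^{21}n)$ and that $n$ exceeds a suitable constant. We set
\[
r=\lceil B^{1/7}\rceil,\qquad d=r^2,\qquad K=r^5,\qquad z=r^6,\qquad T=\lceil nr/B\rceil .
\]
Our main structure starts empty and serves $O(T)$ updates in $O(n/B)$ blocks. Time $t$ refers to the state after $t$ updates. We let $h=\Theta(\log_Bn)$ bound both the number of tree levels and the number of epochs, defined below. Since $r=\Omega(\log^3n)$, we have $h^2\le r/10$.

The base is a segment tree $\cT$ of degree $r$. Each node has a half-open vertical slab $[a,b)\times\mathbb R$. The slab of the root is the plane, and the children of a node partition its slab. A segment \emph{ends in} $u$ if it has an endpoint in the slab of $u$, and it \emph{spans} $u$ if it meets the slab without ending in it. It is \emph{assigned} to $u$ if it spans $u$ and ends in the parent of $u$. Thus it is assigned to at most $2rh$ nodes.

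Let $C(u)$ be the set of live segments assigned to $u$. The \emph{key} at $u$ of a spanning segment is its $y$-coordinate on the left boundary of the slab, with ties broken by identifier. On $C(u)$, key order is the vertical order throughout the slab. Each leaf stores the $O(z)$ live segments that end in it. The \emph{path} of a point $q$ consists of the nodes whose slabs contain $q$. A segment above $q$ either ends in the leaf of this path or is assigned to one of its nodes.

\subsection{Our Approach}
We cannot afford to change $2rh$ sets $C(u)$ in every update. We therefore keep slightly outdated \emph{snapshots} of short stretches of each $C(u)$, and we collect the updates in $h$ sorted arrays, the \emph{epochs}, according to their age. A query needs one snapshot on each level. Bringing each of them up to date from each epoch would take $h^2$ lookups.

To avoid this, every snapshot also gets a \emph{log} of the later updates that have an endpoint in its region. An update is written to only $O(h)$ logs, and a snapshot is retaken when its log fills up. Let $\tau_0,\tau_1,\ldots$ be the times of the snapshots on the query path. A segment assigned to level $j$ ends in all the nodes above that level. So if its update is relevant to the query and later than $\min_{i<j}\tau_i$, it appears in a log that we read anyway. On level $j$ it remains to search the time interval $(\tau_j,\min_{i<j}\tau_i]$. These intervals are disjoint, and $2h$ lookups cover all of them.

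This use of timestamps is, to our knowledge, new. It plays the role of the telescoping weights of~\cite{MN19}. Most other ingredients are known. Cutting a segment into pieces that span one child each and buffering the pieces is from~\cite{MN19,IKK19}. Epochs are the logarithmic method~\cite{BS80}, which was applied to this problem in~\cite{AV04,ABR12}. We find the snapshots by fractional cascading~\cite{CG86,MN90} with samples passed down the tree, as in~\cite{ABG06,CN15,MN19}; our version tolerates samples that have been deleted. The space reduction combines ideas from~\cite{BJM94,GK09,CN15}.

Section~\ref{sec:query} describes the structure and the query, Section~\ref{sec:find} shows how to find the snapshots, and Section~\ref{sec:update} treats updates. Section~\ref{sec:space} extends the structure to $n$ segments in linear space, and Section~\ref{sec:small} completes the proof.

\section{Ray Shooting for Large $B$: Main Idea}
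\label{sec:query}

\myparagraph{Groups.}
At every node $u$ the key space is partitioned into half-open intervals. Each interval $I(G)$ belongs to a \emph{group} $G$, and the groups of $u$ form a doubly linked list. At the time $\tau(G)$ when $G$ is created, $I(G)$ holds at least $z$ and fewer than $2z$ segments of $C(u)$. A group that is alone at its node may hold fewer.

At that time we also fix a wider interval $J(G)$, by extending $I(G)$ over the next $z$ segments of $C(u)$ on each side. On a side with fewer than $z$ further segments, $J(G)$ is unbounded. The \emph{snapshot} of $G$ lists the segments of $C(u)$ with keys in $J(G)$ at time $\tau(G)$. The \emph{log} of $G$ lists at most $K$ later updates of segments that end in $u$. Snapshot and log fit in $O(1)$ blocks.

\myparagraph{Epochs.}
An update of a segment $s$ produces a \emph{message} for every node $u$ to which $s$ is assigned. The message holds $u$, the key of $s$ at $u$, the update, and its time. At time $t$, epoch $e\ge0$ covers the time interval
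\[
\bigl(\,r^{e+1}\lfloor t/r^{e+1}\rfloor,\ r^{e}\lfloor t/r^{e}\rfloor\,\bigr].
\]
These intervals partition $(0,t]$. The messages of an epoch are stored in an array sorted by node and then by key, and every $K$-th message is a \emph{sample}. A message \emph{hits} a group $G$ of $u$ if its node is $u$ and its key is in $J(G)$. It is \emph{pending} for $G$ if it is also later than $\tau(G)$. We maintain the following invariant.
\begin{itemize}
\item[(S)] If an epoch covers a time later than $\tau(G)$, then none of its samples hits $G$.
\end{itemize}
The messages that hit $G$ are consecutive in each array. Hence $G$ has fewer than $K$ pending messages per epoch, and fewer than $Kh\le z/10$ in all. It follows that $J(G)$ always holds at most $4.1z$ segments of $C(u)$, while a group that is not alone holds at least $0.9z$. So $J(G)$ meets the intervals of at most five groups on each side of $G$.

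\myparagraph{The Directory.}
We keep one list of colored \emph{items}, sorted by node and key. It has an item for the lower end of each $I(G)$, with color ``group'', and an item for each sample, colored by its epoch. Section~\ref{sec:find} adds three more colors. Ends of intervals come first among equal keys, and every item is cross-linked with its object. We will see that only $O(n/B)$ items are ever created. The next lemma is a version of colored union-split-find~\cite{GK09,MN19} that is easy because we allow slow updates.

\begin{lemma}\label{lem:dir}
Given an item and a color, we can find the last item of that color at or before the given one in $O(\log h)$ I/Os. An item can be added or discarded in $O(r)$ amortized I/Os. The space is $O(n/B)$ blocks.
\end{lemma}
\begin{proof}
A B-tree gives the position of a new item, and a discarded item merely loses its color. List labeling~\cite{IKR81} maintains increasing integer labels from a range of size $O(m)$ for up to $m$ inserted items, with $O(\log^2m)$ amortized relabelings and time per insertion. We take $m=O(n/B)$ and keep an array that maps labels to items. For each of the $O(h)$ colors we store its labels in a van Emde Boas tree~\cite{vEB77} of $O(m)$ words. We stop its recursion at universes of size at most $B$, which are stored as bit vectors. Each recursive step halves the number of bits, so an operation takes $O(\log\log_Bn)$ I/Os. An insertion therefore costs $O(\log^2n\log h)=O(r)$ amortized I/Os.
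\end{proof}

We can now \emph{look up} the pending messages of $G$ in one epoch with $O(\log h)$ I/Os. Starting from the item of $G$, we find the preceding sample of that epoch and read the next $K$ messages, or the first $K$ if there is no such sample. By (S), all pending messages of $G$ in the epoch are among them. We ignore the others.

\myparagraph{Logs.}
Let $p$ be a point in the slab of $u$, and let $G$ be a group of $u$.
\begin{itemize}
\item $G$ is \emph{critical} for $p$ if all segments of $C(u)$ in earlier groups are below $p$ and all those in later groups are above $p$. A critical group always exists.
\item $G$ \emph{brackets} $p$ if its snapshot has more than $z/10$ segments below $p$ and more than $z/10$ segments above $p$.
\item $G$ \emph{encloses} $p$ if $J(G)$ holds a segment of $C(u)$ below $p$ and a segment of $C(u)$ above $p$.
\end{itemize}
In the last two definitions, the condition is waived on a side where $J(G)$ is unbounded.

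A critical group brackets $p$, because at least $0.9z$ of the $z$ extra snapshot segments on a bounded side are still live. A bracketing group encloses $p$, because at most $z/10$ of its snapshot segments have been deleted. Finally, if $G$ encloses $p$, then $J(G)$ meets the interval of every critical group, so $G$ is within five groups of it. Our second invariant says what the logs must contain.
\begin{itemize}
\item[(L)] If $s$ is inserted or deleted at time $t>\tau(G)$, and $G$ encloses an endpoint of $s$ at time $t-1$, then this update is in the log of $G$.
\end{itemize}

\myparagraph{Queries.}
Let $u_0,\ldots,u_\ell$ be the path of the query point $q$, starting at the root. Lemma~\ref{lem:find} below finds a group within three groups of a critical one at every $u_j$. By inspecting the nearby snapshots we choose a group $G_j$ of $u_j$ that brackets $q$. Put $\tau_j=\tau(G_j)$ and $\mu_j=\min_{i<j}\tau_i$. We read
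\begin{enumerate}
\item the segments stored in the leaf $u_\ell$;
\item the snapshot and the log of every $G_j$;
\item for every $j\ge1$, the pending messages of $G_j$ in the epochs that meet $(\tau_j,\mu_j]$.
\end{enumerate}
These data occupy $O(hz)=O(B)$ words. From the segments that occur in them we drop those whose deletion we have read. We report the lowest remaining segment above $q$, if there is one.

If $(\tau_j,\mu_j]$ is not empty, it equals $(\mu_{j+1},\mu_j]$. Since $\mu_1\ge\mu_2\ge\cdots$, these intervals are disjoint. Two families of at most $h$ disjoint intervals each have at most $2h$ intersecting pairs. So we make at most $2h$ lookups, and the query takes $O(h\log h)$ I/Os.

\myparagraph{Correctness.}
Let $s^*$ be the true answer. Let $W$ be the closed vertical segment from $q$ to $s^*$, or the whole upward ray if there is no answer. Consider an index $j$ and a segment $s$ that meets $W$ and is live at some time $\ge\tau_j$. We claim:
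\begin{itemize}
\item[(a)] If $s$ ends in $u_j$, then every update of $s$ after $\tau_j$ is in the log of $G_j$.
\item[(b)] If $s$ is assigned to $u_j$, then its key is in $J(G_j)$ and we read every update of $s$ after $\tau_j$.
\end{itemize}
On each side where $J(G_j)$ is bounded, choose as a \emph{guard} a snapshot segment on that side of $q$ that is still live. This is possible because $G_j$ brackets $q$. The guards have been live ever since $\tau_j$, so $s$ does not cross them. The lower guard passes under $W$. The upper guard passes through or over the top of $W$, by the definition of $s^*$. Hence, within the slab of $u_j$, the segment $s$ lies between the guards or is the upper guard.

In case (a), the guards show that $G_j$ has enclosed an endpoint of $s$ ever since $\tau_j$, and (L) applies. In case (b), they show that the key of $s$ is in $J(G_j)$. An update of $s$ at a time in $(\tau_j,\mu_j]$ is then a pending message that we read. An update after $\mu_j$ is later than $\tau_i$ for some $i<j$. As $s$ ends in $u_i$, claim (a) puts this update in the log of $G_i$. This proves both claims.

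Now $s^*$ is stored in the leaf or assigned to some $u_j$. In the second case (b) shows that it is in the snapshot of $G_j$ or that we read its insertion. So $s^*$ is among the remaining segments. Conversely, suppose that a deleted segment meets $W$ and occurs in the snapshot, log, or pending messages of some $G_j$. It was deleted after $\tau_j$, so by (a) or (b) we read its deletion and drop it. Thus no remaining segment other than $s^*$ meets $W$.

\begin{lemma}\label{lem:query}
If (S) and (L) hold, a vertical ray shooting query can be answered in $O(h\log h)$ I/Os.
\end{lemma}

\section{Finding the Groups}
\label{sec:find}
We locate a point among the groups on its path by moving from the leaf to the root. The segments that guide this search may have been deleted, so they may cross other segments. We will show that at most two of them per node can mislead us.

\myparagraph{Catalogs.}
A group created with at least $z$ segments in $I(G)$ has the median of these segments as its \emph{pivot}. The \emph{catalog} $A(u)$, sorted by key at $u$, has two kinds of entries: the pivots of $u$ and the \emph{bridges} that $u$ receives from its parent.

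We divide $A(u)$ by key intervals into a doubly linked list of \emph{runs}, each stored in one block. A run is created with at least $d$ and fewer than $2d$ entries, except that a lone run may have fewer. It is replaced once it has undergone $\lfloor d/10\rfloor$ changes. A run created with at least $d$ entries has a \emph{representative}: the median, at creation, of its entries of the more numerous kind. Every representative is copied as a bridge to each child of $u$, with a pointer back to its run. Pivots and representatives stay fixed as long as their group or run exists. Pivots, bridges, and lower ends of runs are the three remaining colors of the directory.

\myparagraph{Low and High Entries.}
Fix a point $p$ in the slab of $u$, and let $\sigma$ be a segment, live or not, that spans $u$. We call $\sigma$ \emph{high} if some live segment spanning $u$ is above $p$ and lies strictly under $\sigma$ throughout the slab. We call $\sigma$ \emph{low} if some live segment spanning $u$ is below $p$ and lies strictly over $\sigma$ throughout the slab.

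Live segments are disjoint, so all low entries of $A(u)$ precede all high ones. We fix a \emph{cut}, that is, a position in $A(u)$ with no high entry before it and no low entry after it. We also fix a critical group and a \emph{critical run}, such that all earlier runs lie before the cut and all later runs lie after it. These choices are used only in the analysis.

\begin{lemma}\label{lem:lowhigh}
The pivots and representatives of the groups and runs before the critical ones are low, and those after them are high. At most two entries of $A(u)$ are neither low nor high.
\end{lemma}
\begin{proof}
By symmetry we consider only later groups and runs. When a pivot was chosen, at least $z/2-1$ segments of its group lay strictly under it throughout the slab. One of them is still live. If the group comes after the critical one, this segment is above $p$, so the pivot is high.

For the rest we use induction on the depth of $u$, for all points and times at once. A segment that is low or high at the parent is also low or high at $u$. So at most one bridge and at most one pivot of $A(u)$ are neither low nor high. An entry that contains $p$ is neither. Since $p$ is arbitrary, no two entries of the same kind ever meet in the slab.

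Therefore, when a representative $\sigma$ was chosen, at least $d/4-1$ entries of its run lay strictly under it throughout the slab. At least three of them are still in the run. If the run lies after the cut, none of the three is low. Hence one of them is high, and so is $\sigma$.
\end{proof}

It follows in the same way that no two representatives of $u$ meet in its slab. In particular, the bridges of a child appear in the order of their runs.

\myparagraph{The Search.}
Each leaf keeps its representatives in a B-tree. At the leaf of the path of $p$, we take the run of the last representative below $p$, or the first run if there is none. This is the critical run or the one before it.

Suppose that we know a run of $u$ within three runs of the critical one. We read it and three runs on each side, so that the entries we read surround the cut. Let $k$ be the number of these entries that are below $p$. By Lemma~\ref{lem:lowhigh}, $k$ differs by at most two from the number that precede the cut. Let $\sigma$ be the $k$-th entry read, or the first if $k=0$. At most two entries lie strictly between $\sigma$ and the cut.

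We use the directory to find the group whose interval contains the key of $\sigma$. Every group strictly between this one and the critical group has its pivot between $\sigma$ and the cut. So we are within three groups of the critical one. We also find the last bridge of $A(u)$ at or before $\sigma$ and take its run in the parent, or the first run if there is no such bridge. The bridges from runs before the parent's critical run precede the cut of $A(u)$, and those from later runs follow it. So we are again within three runs of the critical one, and we continue at the parent. If $A(u)$ is empty, then $u$ has one group and its parent has one run, and the step is trivial.

\begin{lemma}\label{lem:find}
Given a point $p$, we can find in $O(h\log h)$ I/Os, at every node on its path, a group within three groups of one that is critical for $p$.
\end{lemma}

\section{Updates}
\label{sec:update}

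\myparagraph{Maintaining the Catalogs.}
To \emph{recut} a run, we first unite it with a neighbor if it has fewer than $d$ entries and is not alone. If the result has at least $d$ entries, we divide it into new runs with between $d$ and $2d-1$ entries each; otherwise it becomes a new lone run. Every run has at most $2.1d$ entries, and at least $0.9d$ unless it is alone. So this is always possible, and it replaces $O(1)$ runs.

We recut a run as soon as it has undergone $\lfloor d/10\rfloor$ changes. Changes are applied one at a time, and old pivots and bridges are withdrawn before their replacements are added. Thus the argument of Lemma~\ref{lem:lowhigh} applies whenever a representative is chosen. A recut causes $O(r)$ changes in the children, which is $O(r/d)\le1/2$ for each change that led to it. Hence recutting at most doubles the total number of catalog changes. Each change costs $O(r)$ amortized I/Os by Lemma~\ref{lem:dir}.

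\myparagraph{Insertions and Deletions.}
Both kinds of update are handled alike. Let the $t$-th update concern the segment $s$, and let $r^e$ be the largest power of $r$ that divides $t$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:find} to both endpoints of $s$. Append the update to the log of every group within eight groups of one that was found. Update the leaves in which $s$ ends.
\item Sort the new messages together with those of epochs $0,\ldots,e$ into a new array.
\item \emph{Refresh} every group whose log has reached size $K$, and every group created before time $t$ that is hit by a sample of the new array.
\item Make the new array epoch $e$, empty the epochs $0,\ldots,e-1$, and update the samples in the directory. Then rebalance $\cT$ as described below.
\end{enumerate}
A sample hits only groups within five of the one that contains its key, and the directory finds them in $O(h)$ I/Os.

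To refresh $G$, we compute the current contents of $G$ and of $O(1)$ neighboring groups. We obtain them from the snapshots, the pending messages in the old epochs, and the present update, in $O(h\log h)=O(r)$ I/Os. Then we recut $G$ like a run, with $z$ in place of $d$. The $O(1)$ new groups get time $t$, new snapshots and pivots, and empty logs. All other groups keep their data.

Step 1 reaches every group that encloses an endpoint of $s$, so it preserves (L). Step 3 establishes (S) for the new epoch. For a group created at time $t$, both invariants hold vacuously.

Steps 1 and 2 cost $O(h\log h)$ I/Os per update, plus $O((\log n)/B)$ for each message in the new array. Epoch $e$ is built at most once per $r^e$ updates and covers at most $r^{e+1}$ updates, each with at most $2rh$ messages. So all arrays built during $O(T)$ updates contain $O(Tr^2h^2)=O(Tr^3)$ messages. Sorting them adds $O(T)$ I/Os, and they have $O(Tr^3/K)=O(T/r^2)$ samples. Logs fill up $O(Th/K)$ times. Hence there are $O(T/r^2)$ refreshes.

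\myparagraph{Rebalancing.}
We use partial rebuilding~\cite{O83}. Let the size $w(u)$ be the number of distinct $x$-coordinates of endpoints inserted so far in the slab of $u$, including those of deleted segments. The leaves store these coordinates. When the subtree of $u$ is built, $u$ is a leaf if $w(u)\le z$. Otherwise it gets $r$ children of sizes as equal as possible, whose subtrees are built recursively.

Let $w_0(u)$ be the size of $u$ when its subtree was last built. After an update we rebuild the subtrees of the highest nodes with $w(u)>\max\{z,(1+1/r)w_0(u)\}$. Then every leaf has size at most $2z$, and every child of a node $u$ has size between $w(u)/(3r)$ and $3w(u)/r$. So the height is $O(\log_Bn)$.

We also have $|A(u)|\le12r\,w(u)/z$, by induction from the root, whose catalog is empty. Indeed, let $v$ be the parent of $u$. A group of $u$ with a pivot holds at least $0.9z$ live segments, all ending in $v$. So $u$ has at most $2w(v)/z\le6r\,w(u)/z$ pivots. It has at most $2|A(v)|/d\le72\,w(u)/z$ bridges.

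When the subtree of a node $u$ of size $w$ is rebuilt, $u$ keeps its groups and its catalog. Its proper descendants are discarded together with theirs. New nodes get new identifiers, so old messages hit none of their groups. The old and the new subtree have $O(wr/z)$ nodes each. We collect from the old leaves the coordinates and the at most $w$ live segments that end in $u$. We distribute them from the top down, with one scan and one sort per child, in $O(wr/z+wrh(\log n)/B)=O(w/r^4)$ I/Os. Then we create the $O(wrh/z)$ groups of the new nodes, with the current time. We insert their pivots, and the $O(r|A(u)|/d)$ bridges from $u$, into the initially empty catalogs.

This creates $O(w/r^4)$ nodes, groups, and entries, not counting recuts. We charge them, and the I/Os above, to the $\Omega(w/r)$ coordinates that entered the slab of $u$ since its subtree was last built. A coordinate is charged by at most $h$ nodes, so the total is $O(Th/r^3)=O(T/r^2)$.

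\myparagraph{Summing Up.}
Including recuts, we create $O(1+T/r^2)=O(n/B)$ nodes, groups, runs, catalog entries, and samples. Each occupies $O(1)$ blocks and costs $O(r)$ amortized I/Os to create and discard. The epochs occupy $O(h+Trh/B)=O(n/B)$ blocks. Initializing the directory takes $O(n/B)$ I/Os.

\begin{lemma}\label{lem:core}
An initially empty set of non-intersecting segments can be maintained under $O(T)$ updates with $O(n)$ space and $O(Th\log h)$ I/Os in total, so that a vertical ray shooting query takes $O(h\log h)$ I/Os.
\end{lemma}

\section{Saving Space}
\label{sec:space}
We work in phases. A phase that begins with $n$ segments lasts for $T\le n/2$ updates. The segments inserted during the phase go into a structure of Lemma~\ref{lem:core}. It remains to handle the $n$ \emph{old} segments, which can only be deleted; a query returns the lower of the two answers. A B-tree on all live segments supplies the identifier and location of a segment that is to be deleted.

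\myparagraph{Ranks.}
We number the old segments $1,\ldots,n$ so that these \emph{ranks} increase upward along every vertical line. Faster methods are known~\cite{AVV07}, but the following recursion suffices. It takes a closed slab with $m$ endpoints and orders the segments that end in it, consistently with every vertical line in the slab. For $m\le B$ it runs in internal memory.

Divide the slab, by a line that avoids the endpoints, into halves with about $m/2$ endpoints each. In each half, recursively order the segments that end in it. The other input segments that meet this half span it and cut it into strips. Sort the spanning segments, and find the strip of each non-spanning one by simultaneous binary searches, using $O(1)$ sorts per round. List the strips and the spanning segments from bottom to top, keeping the recursive order within each strip. The lists of the two halves share exactly the segments that cross the dividing line, in the same order, so one scan merges them.

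A call with $m>B$ spends $O((m/B)\log^2n)$ I/Os outside its recursive calls. The total is $O((n/B)\log^3n)=O(T)$ I/Os, and a depth-first execution uses linear space.

\myparagraph{Packs and Winners.}
We build a static tree of slabs on the old endpoints, with degree at most $r$, height $O(h)$, $O(B)$ endpoints per leaf, and $O(n/B)$ nodes. Its slab boundaries avoid the endpoints. Each old segment is stored once, at the lowest node whose slab contains it. At an internal node we sort the segments by rank and cut them into \emph{packs} of $B$, of which the last may be smaller. With one scan per child, this takes $O(rh\cdot n/B)=O(Th)$ I/Os.

Within a pack we classify the segments by the leftmost boundary between children that they cross. The \emph{winners} of a class are its live segments that extend farthest to the left and farthest to the right. All members of a class cross a common vertical line. Therefore a vertical line that meets a live segment of a pack also meets a winner of that pack.

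There are $O(rn/B)=O(T)$ winners. We insert them into two more structures of Lemma~\ref{lem:core}, one of them reflected so that it answers downward queries. To delete an old segment, we mark it in its leaf or pack and replace it if it was a winner. This causes $O(1)$ updates, so each structure receives $O(T)$ updates in the phase.

\myparagraph{Queries.}
Let $s^+$ and $s^-$ be the first winners hit by the upward and downward rays from $q$, where they exist. Let $s^*$ be the lowest live old segment above $q$. Either $s^*$ is stored in the leaf that contains $q$, or it lies in a pack $P$ on the path to that leaf.

In the second case, some winner $s$ of $P$ meets the vertical line through $q$. If $s$ is above $q$, then $s^+$ lies weakly between $s^*$ and $s$ on this line. Otherwise $s^-$ lies weakly between $s$ and $s^*$. So the range of ranks of $P$ contains the rank of $s^+$ or of $s^-$. It therefore suffices to read the leaf and, for each of these two ranks $y$, the last pack starting at or before $y$ at every node of the path.

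To find these packs, every node $v$ keeps a sorted list $L(v)$ that consists of $0$ and the first ranks of all packs in its subtree. Each element $y$ of $L(v)$ points to the last pack of $v$ that starts at or before $y$, and to the largest element $\le y$ in the list of each child. The list of a child is a subset of $L(v)$. So after one B-tree search at the root, we only follow pointers and spend $O(h)$ I/Os. The lists and pointers take $O(rh\cdot n/B)$ words, which is both $O(n)$ and $O(Th)$. They are built by merging, with $O(1)$ I/Os per word.

A whole phase thus costs $O(Th\log h)$ I/Os. When there are fewer than $B$ segments, or only constantly many, we keep them in $O(1)$ blocks instead of starting a phase.

\begin{lemma}\label{lem:large}
If $B=\Omega(\log^{21}n)$, then $n$ non-intersecting segments can be maintained in $O(n)$ space with $O(\log_Bn\log\log_Bn)$ I/Os per vertical ray shooting query and $O(\log_Bn\log\log_Bn)$ amortized I/Os per update.
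\end{lemma}

\section{Small Block Sizes}
\label{sec:small}
Suppose that $B<\log^{21}n$. Then $\log\log n=O(\log\log_Bn)$ and $\log n=\log_Bn\cdot\log B=O(\log_Bn\log\log_Bn)$. Chan and Nekrich~\cite{CN15} give a deterministic linear-space structure for vertical ray shooting among non-intersecting segments in internal memory, with query time $O(\log n(\log\log n)^2)$ and update time $O(\log n\log\log n)$. Following~\cite{MN19}, we run it with one I/O per memory access. This costs $O(\log_Bn(\log\log_Bn)^3)$ I/Os per query and $O(\log_Bn(\log\log_Bn)^2)$ I/Os per update.

We choose between this structure and that of Lemma~\ref{lem:large} whenever the number of segments has doubled or halved. Reinserting all segments at those moments changes the amortized update cost by a constant factor. This proves the theorem of Munro and Nekrich.

\begin{theorem}\label{thm:main}
For every block size $B\ge2$, a dynamic set of $n$ non-intersecting segments can be stored in $O(n)$ space so that a vertical ray shooting query takes $O(\log_Bn(\log\log_Bn)^3)$ I/Os in the worst case, and an insertion or deletion takes $O(\log_Bn(\log\log_Bn)^2)$ amortized I/Os.
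\end{theorem}

The exponents $3$ and $2$ arise only from small blocks. If we use there the linear-space structure of Nekrich~\cite{N21}, which has $O(\log n)$ query and update time, both bounds become $O(\log_Bn\log\log_Bn)$ for every $B$.

\begin{thebibliography}{99}
\bibitem{AABV99} P.~K. Agarwal, L.~Arge, G.~S. Brodal, and J.~S. Vitter. I/O-efficient dynamic point location in monotone planar subdivisions. In \emph{Proc.\ SODA}, 1999.
\bibitem{AV88} A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related problems. \emph{Commun.\ ACM}, 31(9), 1988.
\bibitem{ABG06} L.~Arge, G.~S. Brodal, and L.~Georgiadis. Improved dynamic planar point location. In \emph{Proc.\ FOCS}, pages 305--314, 2006.
\bibitem{ABR12} L.~Arge, G.~S. Brodal, and S.~S. Rao. External memory planar point location with logarithmic updates. \emph{Algorithmica}, 63, 2012.
\bibitem{AV04} L.~Arge and J.~Vahrenhold. I/O-efficient dynamic planar point location. \emph{Comput.\ Geom.}, 29(2), 2004.
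\bibitem{AVV07} L.~Arge, D.~E. Vengroff, and J.~S. Vitter. External-memory algorithms for processing line segments in geographic information systems. \emph{Algorithmica}, 47(1), 2007.
\bibitem{BJM94} H.~Baumgarten, H.~Jung, and K.~Mehlhorn. Dynamic point location in general subdivisions. \emph{J.\ Algorithms}, 17(3):342--380, 1994.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J.\ Algorithms}, 1(4), 1980.
\bibitem{CN15} T.~M. Chan and Y.~Nekrich. Towards an optimal method for dynamic planar point location. In \emph{Proc.\ FOCS}, 2015.
\bibitem{CG86} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1, 1986.
\bibitem{CJ92} S.-W. Cheng and R.~Janardan. New results on dynamic planar point location. \emph{SIAM J.\ Comput.}, 21(5), 1992.
\bibitem{GK09} Y.~Giyora and H.~Kaplan. Optimal dynamic vertical ray shooting in rectilinear planar subdivisions. \emph{ACM Trans.\ Algorithms}, 5(3), 2009.
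\bibitem{IKK19} J.~Iacono, B.~Karsin, and G.~Koumoutsos. External memory planar point location with fast updates. In \emph{Proc.\ ISAAC}, 2019. arXiv:1905.02620.
\bibitem{IKR81} A.~Itai, A.~G. Konheim, and M.~Rodeh. A sparse table implementation of priority queues. In \emph{Proc.\ ICALP}, 1981.
\bibitem{MN90} K.~Mehlhorn and S.~N\"aher. Dynamic fractional cascading. \emph{Algorithmica}, 5, 1990.
\bibitem{MN19} J.~I. Munro and Y.~Nekrich. Dynamic planar point location in external memory. In \emph{Proc.\ SoCG}, pages 52:1--52:15, 2019. arXiv:1903.06601.
\bibitem{N21} Y.~Nekrich. Dynamic planar point location in optimal time. In \emph{Proc.\ STOC}, 2021.
\bibitem{O83} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.
\bibitem{vEB77} P.~van Emde Boas. Preserving order in a forest in less than logarithmic time and linear space. \emph{Inform.\ Process.\ Lett.}, 6(3), 1977.
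\end{thebibliography}

\end{document}
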